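\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Ts}{\mathbb{T}^{\sharp}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\Nx}{\mathsf{Nx}}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Suc}{\mathsf{Suc}}
\newcommand{\Fst}{\mathsf{Fst}}
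\newcommand{\Lst}{\mathsf{Lst}}

\title{One topos, finitely many axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analogue of Higman's embedding theorem for coherent toposes: a coherent theory over a finite signature is recursively axiomatizable if and only if it has an interpretation in a finitely axiomatized coherent theory which induces a connected atomic morphism of classifying toposes. In particular, a countably categorical theory over a finite signature is decidable if and only if it is interpretable in a finitely axiomatizable countably categorical theory. We deduce that countable categoricity of a single sentence is a $\Pi^0_3$-complete property.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{OC}, Caramello characterized syntactically the theories whose classifying topos is locally connected or atomic. Her criteria refer to all the formulae of a theory, and take no account of how the theory is presented. One would like to know how much simpler these toposes, and the criteria for them, become when the theory is given by finitely many axioms.

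In the atomic case one might expect a great simplification. A complete first-order theory with infinite models is classified by an atomic topos exactly when it is countably categorical \cite{BS}, and finite axiomatizability is known to restrict such theories severely. They cannot be $\aleph_0$-stable \cite{CHL}, and they have the strict order property when algebraic closure is trivial \cite{Mac}; see also \cite{Lip}. The familiar examples, such as dense linear orders, atomless Boolean algebras and the generic poset \cite{AB}, are very simple.

There are general methods for passing from a recursively enumerable (r.e.) set of axioms to a finite one. Kleene \cite{Kl} and Craig and Vaught \cite{CV} did so by adding predicates. Hanf \cite{Hanf} controlled the Lindenbaum algebra of the resulting theory, and the universal construction of Peretyat'kin \cite{Per} preserves a long list of model-theoretic properties. These methods run a computation along a definable successor relation or grid. This creates infinitely many types of pairs, so they do not preserve countable categoricity. Hrushovski's encoding (see \cite{GJK}) does preserve it, but it makes only the signature finite.

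We show that finiteness imposes no restriction on the theories that can be interpreted, other than the obvious one. Our main result, Theorem~\ref{main}, associates with every r.e.\ coherent theory $\T$ a finitely axiomatized coherent theory $\Ts$ and a \emph{connected atomic} geometric morphism
\[
\Set[\Ts]\longrightarrow\Set[\T].
\]
Thus $\Set[\T]$ is embedded fully and logically in $\Set[\Ts]$, and one of the two toposes is locally connected (resp.\ atomic, Boolean, two-valued) if and only if the other is. Moreover, every countable model of $\T$ expands to exactly one countable model of $\Ts$, up to isomorphism over it. This is an analogue of Higman's theorem \cite{Hig} on subgroups of finitely presented groups.

The second section contains the facts on geometric morphisms that we need. In the third we construct an amalgamation class of finite structures, and in the fourth we axiomatize its limits. The last section gives applications to first-order theories. They include an analogue of the Boone--Higman theorem \cite{BH} for countably categorical theories, and a lower bound for the complexity of any criterion for local connectedness or atomicity.

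The technique has three parts. First, the structures are divided into densely ordered levels, and each level carries Skolem terms for the levels below it. This turns extension axioms into universal sentences while keeping the structures locally finite. Secondly, finitely many rules enforce an r.e.\ set of universal sentences. The rules act only on cliques, and amalgamation creates no new cliques. Thirdly, these two mechanisms have to be applied to each other, and the recursion theorem closes the circle. Our tags are a variant of Hrushovski's encoding, and the use of a self-describing machine is in the spirit of the fixed-point tilings of \cite{DRS}. For the relation between amalgamation classes and atomic toposes see \cite{OCF}.

We follow \cite{El} for toposes and \cite{Hod} for Fra\"\i ss\'e limits. Countable sets may be finite. A \emph{finite} theory has a finite signature and finitely many axioms. An \emph{interpretation} of coherent theories is given by coherent formulae.

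\section{Some invariants of geometric morphisms}

Recall that a geometric morphism $f:\F\to\E$ is \emph{connected} if $f^*$ is full and faithful, and \emph{atomic} if $f^*$ is logical. For $f^*$ to be logical it suffices that it preserve power objects.

\begin{proposition}\label{transfer}
Let $f:\F\to\E$ be a connected atomic morphism of Grothendieck toposes. Then $\F$ is connected (resp.\ locally connected, atomic, Boolean, two-valued) if and only if $\E$ is.
\end{proposition}

\begin{proof}
The first three properties say that the constant object functor $\Delta$ is full and faithful (resp.\ preserves small limits, is logical). We have $\Delta_{\F}\cong f^*\Delta_{\E}$, and $f^*$ is full, faithful and logical. It also preserves small limits, because a logical functor with a right adjoint has a left adjoint. So each of these properties holds for $\Delta_\E$ if and only if it holds for $\Delta_\F$. For the last two properties, consider the arrow $1+1\to\Omega$ and the set $\Hom(1,\Omega)$.
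\end{proof}

\begin{lemma}\label{criterion}
Let $f:\F\to\E$ be a surjection of Grothendieck toposes. Suppose given a family of epimorphisms $\pi:P\to f^*U$, containing the identity $1\to f^*1$, whose domains form a separating set for $\F$. Suppose that for each $\pi$, and each $Y$ in some separating set for $\E$, the map
\[
\Sub(U\times Y)\to\Sub(P\times f^*Y),\qquad Z\mapsto(\pi\times1)^{-1}(f^*Z),
\]
is surjective. Then $f$ is connected and atomic.
\end{lemma}

\begin{proof}
The map is injective for every $Y$, since $\pi$ is epic and $f^*$ is conservative. It commutes with unions and with images along arrows $Y'\to Y$. By covering an arbitrary $Y$ with objects of the separating set, we see that it is bijective for every $Y$.

The projection $Z\to U$ is invertible if and only if the corresponding projection to $P$ is. Hence graphs of arrows correspond to graphs of arrows, and $g\mapsto f^*g\circ\pi$ is a bijection $\Hom(U,Y)\to\Hom(P,f^*Y)$. We obtain bijections
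\[
\Hom(P,f^*(\Omega^Y))\cong\Sub(U\times Y)\cong\Sub(P\times f^*Y)\cong\Hom(P,\Omega^{f^*Y}),
\]
whose composite is induced by the canonical comparison arrow. The objects $P$ are separating, so this arrow is invertible and $f^*$ is logical. Finally, the bijection $\Hom(1,Y)\cong\Hom(1,f^*Y)$, applied to exponentials, shows that $f^*$ is full and faithful.
\end{proof}

\section{Amalgamation classes}

In this section and the next, $\T$ is a coherent theory with an r.e.\ set of axioms. Its signature is computable, one-sorted and relational, with positive arities, and $\T$ proves that the sort is inhabited. Theories with function symbols or finitely many sorts reduce to this case without a change of classifying topos: one uses the graphs of the functions, and the disjoint union of the sorts with an extra point. By a \emph{$\T$-formula} we mean a coherent formula-in-context over the signature of $\T$.

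\subsection{Layered structures}

\begin{definition}
Let $k\geq3$. A \emph{layered structure} has two sorts, possibly empty: a linearly ordered set of \emph{points} and a set of \emph{nodes}.

Each node $x$ has a \emph{kind} $\kappa(x)\in\{0,1,2\}$, given by three unary predicates. It also has three associated points: its \emph{target} $\tau(x)$, its \emph{level} $\lambda(x)$ and its \emph{bound} $\nu(x)$. We require $\tau(x)<\lambda(x)$, and call $(\tau(x),\lambda(x))$ the \emph{parameters} of $x$. A \emph{token} is a node of kind $0$. A \emph{cell} of level $q$ is a $k$-tuple $c=(c_1,\dots,c_k)$ of tokens of level $q$, and its \emph{clock} is $\tau(c_1)$.

There are the following further operations, each with a set of \emph{admissible} arguments.
\begin{itemize}
\item[(i)] $d(u,v)$ is admissible when $u,v$ are tokens of the same level. Its value is a point.
\item[(ii)] The \emph{pointer} $[u,v]$ is admissible when $u,v$ are tokens of the same level and $\tau(u)<\tau(v)$. Its value is a node with parameters $(\tau(u),\tau(v))$.
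\item[(iii)] $o(z,c)$ is admissible when $c$ is a cell of level $\lambda(z)$ and $\tau(c_2)<\tau(c_3)$. Its value is a node with parameters $(\tau(c_2),\tau(c_3))$.
\item[(iv)] For $j=1,2$, $h_j(z,c)$ is admissible when $c$ is a cell of level $\lambda(z)$ and $(\kappa(z),\tau(z))<(j,\tau(c_1))$ lexicographically. Its value is a node of kind $j$, with parameters $(\tau(c_1),\lambda(z))$ and bound $\nu(z)$.
\end{itemize}
On inadmissible arguments an operation returns its first argument or, in the case of $d$, the level of that argument.

There are three relations $\Reg(z,c)$, $\Av(z,c)$, $\Nx(z,c)$, which hold only when $c$ is a cell of level $\lambda(z)$. Finally there is a set $\Gamma=\{\Fst,\Lst,\Suc,G\}$ of relations on nodes, of arities $1,1,2,4$. We require that $\Suc(y,y')$ hold only if $\lambda(y)=\lambda(y')$, and $G(y,y',x,x')$ only if $\lambda(y)=\lambda(y')$ is greater than both $\lambda(x)$ and $\lambda(x')$.
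\end{definition}

This is a finite universal theory. No operation takes a point as an argument. Hence points can be added anywhere in the order without affecting formulae whose variables are all nodes; we shall do so freely.

\begin{lemma}\label{finite}
The size of a layered structure generated by $n$ elements is bounded in terms of $n$ and $k$.
\end{lemma}

\begin{proof}
The parameters of a value are among those of the arguments, so at most $2n$ points occur as parameters. Consider the nodes of level $q$ which are generators, or values of pointers or of $o$ at higher levels. They include all the tokens of level $q$. Every other node of level $q$ is obtained from them by at most $4n$ successive applications of $h_1$ and $h_2$, because $(\kappa,\tau)$ increases at each step. Downward induction on $q$ bounds the number of nodes. The points are generators or values of $\tau,\lambda,\nu,d$.
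\end{proof}

We call a layered structure \emph{rich} if it satisfies the following axioms.
\begin{itemize}
\item[(E1)] The points form a non-empty dense order without endpoints.
\item[(E2)] For all points $a<q$ and $b$, there is a token with parameters $(a,q)$ and bound $b$.
\item[(E3)] For each node $x$ and each point $q>\lambda(x)$, there is an admissible pair $u,v$ of tokens of level $q$ with $[u,v]=x$.
\end{itemize}

\subsection{Certificates and tags}

Let $(W_e)$ be a standard enumeration of the r.e.\ sets of quantifier-free formulae over $\Gamma$, with equality. Note that $\Gamma$ does not depend on $k$.

Given formulae $\Start(c)$, $\End(c)$, $\Next(c,c')$ and $\Comp(c,c')$, a \emph{certificate} is a non-empty sequence $c^1,\dots,c^m$ of cells of the same level such that
\[
\Start(c^1),\quad \End(c^m),\quad \Next(c^i,c^{i+1})\ \ (i<m),\quad \Comp(c^i,c^j)\ \ (i<j).
\]

\begin{lemma}\label{coding}
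From $e$ one can compute $k\geq3$ and quantifier-free formulae $\Start$, $\End$, $\Next$, $\Comp$ with the following properties. The formulae involve only the targets of the entries of the cells, the admissible pointers between entries of one cell, and equalities and $\Gamma$-relations among these pointers. Moreover:
\begin{itemize}
\item[(i)] if there is a certificate of level $q$, then some formula of $W_e$ is realized by nodes of level less than $q$;
\item[(ii)] if some formula of $W_e$ is realized in a rich structure, then that structure contains a certificate with strictly increasing clocks.
\end{itemize}
\end{lemma}

\begin{proof}
Consider non-empty finite linear orders equipped with relations for $\Gamma$ and a binary relation $\approx$. Let $\mathcal P$ consist of those which realize, with $\approx$ in place of equality, a formula enumerated in $W_e$ within $n$ steps, where $n$ is the size of the order. This class is in NP. By Fagin's theorem \cite{Fag}, whose proof is effective, we can compute an existential second-order sentence defining it.

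Using relations for successor, minimum and maximum, we can make the first-order part universal. Indeed, after naming subformulae by new relations, it suffices to express conditions $R(\vec\imath)\to\exists j\,R'(\vec\imath,j)$. For this we use a new relation $Z(\vec\imath,j)$ which implies $R'(\vec\imath,j)$ when $j$ is least, implies $R'(\vec\imath,j)\vee Z(\vec\imath,j-1)$ otherwise, and follows from $R(\vec\imath)$ when $j$ is greatest. So $\mathcal P$ is defined by a sentence $\exists\vec R\,\forall i_1\dots i_s\,\theta$, where $\theta$ is quantifier-free and the relations $\vec R$ have arity at most $s$.

A cell will code the following data:
\begin{itemize}
\item two points $a<b$;
\item $s$ \emph{positions}, each consisting of a node and an interval $[p,p^+]$ with $a\leq p<p^+\leq b$;
\item a truth value for each atomic formula in $\vec R$ on these positions.
\end{itemize}
A point is coded by the target of an entry, a node by an admissible pointer between two entries, and a truth value by comparing two targets. The first entry is reserved for the clock. This determines $k$.

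We evaluate $\theta$ on such data as follows. Positions are ordered by their left ends. A position is least if $p=a$ and greatest if $p^+=b$, and the successor relation holds when two intervals abut in the right order. The relations of $\Gamma$ and $\approx$ are read from the nodes.

Let $\Comp(c,c')$ say that:
\begin{itemize}
\item both cells code data satisfying $\theta$, with the same $a$ and $b$;
\item any two positions occurring in $c$ or $c'$ are equal, or have intervals with disjoint interiors;
\item truth values which refer to the same relation and the same positions agree.
\end{itemize}
Let $\Start(c)$ say that $\Comp(c,c)$ holds and all positions of $c$ are least. Let $\End(c)$ say that they are all greatest. Let $\Next(c,c')$ say that, for some $j$, the positions before the $j$th are the same in $c$ and $c'$, the $j$th passes to a successor, and the later ones are greatest in $c$ and least in $c'$.

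In a certificate, the intervals occurring in the first position tile $[a,b]$. By $\Comp$, every position that occurs is one of these. The cells therefore run through all $s$-tuples of positions in lexicographic order, and their truth values define relations $\vec R$ for which $\theta$ always holds. So the positions form a member of $\mathcal P$, which proves (i).

For (ii), list a realizing tuple, with enough repetitions to obtain a member of $\mathcal P$, and choose witnesses $\vec R$. Choose consecutive intervals and increasing clocks, and a level above all the points and levels involved. Axioms (E2) and (E3) provide the required cells.
\end{proof}

For the moment let $e$ be arbitrary, and take $k$ and the four formulae from Lemma~\ref{coding}.

A \emph{basic literal} is an unnested atomic formula in node variables, or the negation of one. Here the unnested atomic formulae are: a relation or equality between variables; an equation $h(\vec x)=y$ for a node-valued operation $h$; and a comparison between two point-valued operations applied to variables. Up to renaming there are finitely many basic literals. Every quantifier-free formula in node variables is equivalent to a finite disjunction of existentially quantified conjunctions of them.

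A \emph{statement} is either a basic literal or a $\T$-formula in a non-empty context; we keep the two classes disjoint. Assign computably to each statement $\sigma$ a number $n(\sigma)$, at least the length of its context, so that different statements get different numbers.

\begin{definition}
Let $\sigma$ be a statement in $t$ variables, $n=n(\sigma)$, and $\vec x=(x_1,\dots,x_t)$ a tuple of nodes. Put $x_i=x_t$ for $t<i\leq n$. A \emph{$\sigma$-tag on $\vec x$} is a tuple of distinct nodes $y_1,\dots,y_n$ such that
\[
\Fst(y_1),\quad\Lst(y_n),\quad\Suc(y_i,y_{i+1})\ \ (i<n),\quad G(y_i,y_j,x_i,x_j)\ \ (i,j\leq n).
\]
\end{definition}

This is a quantifier-free condition over $\Gamma$. The nodes of a tag have a common level, which is above the levels of $\vec x$.

For a finite layered structure $A$, let $\alpha_A$ be the conjunction of the formulae $\phi(\vec x)$ such that $\phi$ is a $\T$-formula and $A$ contains a $\phi$-tag on $\vec x$. We regard $\alpha_A$ as a $\T$-formula whose variables are the nodes of $A$. A \emph{labelling} of $A$ in a model $M$ of $\T$ is a map from the nodes of $A$ to $M$ which satisfies $\alpha_A$.

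For cells $c,c'$ of level $\lambda(z)$, write $c\sim_z c'$ if $d(c_i,c'_j)\leq\nu(z)$ for all $i,j$.

\begin{definition}
The \emph{basic axioms} are those for layered structures together with the following, in which $h_j(z,c)$ is assumed admissible wherever it occurs.
\begin{itemize}
\item[(H0)] If $\sigma$ is a basic literal and there is a $\sigma$-tag on $\vec x$, then $\sigma(\vec x)$ holds.
\item[(H1)] $\Reg(h_1(z,c),c)$.
\item[(H2)] If $\Reg(z,c')$ and $c\sim_zc'$, then $\Reg(h_1(z,c),c')$.
\item[(H3)] If $\Reg(z,c)$, then $\Av(z,c)$. If also $\Start(c)$, then $\Nx(z,c)$.
\item[(H4)] If $\Nx(z,c)$, $\Av(z,c')$, $c\sim_zc'$ and $\Comp(c,c')$, then $\Av(h_2(z,c),c')$. If also $\Next(c,c')$, then $\Nx(h_2(z,c),c')$.
\item[(H5)] If $\Nx(z,c)$, then not $\End(c)$.
\end{itemize}
\end{definition}

These are finitely many universal sentences. Informally, $h_1$ registers cells and $h_2$ checks them one at a time; $\Av$ holds of the cells still available, and $\Nx$ of those which may come next.

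\begin{lemma}\label{load}
Let $N$ be a rich structure satisfying the basic axioms.
\begin{itemize}
\item[(i)] If $c^1,\dots,c^m$ are cells of the same level with strictly increasing clocks, there is a node $z$ of kind $1$ with $\Reg(z,c^i)$ and $c^i\sim_zc^j$ for all $i,j$.
\item[(ii)] No formula of $W_e$ is realized in $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (E2) there is a token of this level whose bound exceeds the value of $d$ on every pair of entries of the cells. Starting from it, apply $h_1(-,c^1),\dots,h_1(-,c^m)$ in turn, and use (H1) and (H2).

(ii) Otherwise there is a certificate $c^1,\dots,c^m$ with increasing clocks. Take $z_0$ as in (i) and put $z_i=h_2(z_{i-1},c^i)$. By (H3), (H4) and induction on $i$, we have $\Nx(z_{i-1},c^i)$, and $\Av(z_{i-1},c^j)$ for $j>i$. For $i=m$ this contradicts (H5).
\end{proof}

\subsection{Skolem axioms}

A \emph{run of length $m\geq1$} consists of a node $z$ of kind at most $1$ and cells $c^1,\dots,c^m$ of level $\lambda(z)$, with strictly increasing clocks, such that
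\[
\Reg(z,c^i),\qquad c^i\sim_zc^j,\qquad\tau(c^i_2)<\tau(c^i_3)\qquad\text{for all }i,j.
\]
Its \emph{final node} is $z'=h_2(\cdots h_2(z,c^1)\cdots,c^m)$. Its \emph{inputs} are $x_i=[c^i_2,c^i_3]$ and its \emph{outputs} are $y_i=o(z',c^i)$. Thus $x_i$ and $y_i$ have the same parameters, and lie below the level of the run.

We shall define quantifier-free formulae $\psi_m(\vec x,\vec y)$, and with them the universal sentences
\begin{itemize}
\item[(S$_m$)] the inputs and outputs of every run of length $m$ satisfy $\psi_m$.
\end{itemize}
A structure with at most $m$ points has no runs of length $m$ or more.

\begin{definition}
A \emph{request} is a tuple $(C,A,B_1,\dots,B_r)$, with $r\geq0$, of finite structures satisfying the basic axioms, with the following properties. The structure $A$ is a substructure of $C$ and of each $B_j$; these structures share no nodes outside $A$; and $\T$ proves the sequent
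\begin{equation}\label{req}
\alpha_C\ \vdash\ \bigvee_{j=1}^r\exists(B_j\setminus A)\,\alpha_{B_j},
\end{equation}
where the quantifier binds the nodes of $B_j$ outside $A$. The request is \emph{normal} if all its structures have the same points, and there are at least two of these.
\end{definition}

The normal requests form an r.e.\ set. List them computably up to isomorphism, inserting blanks, so that the $m$th entry is either blank or a request for which the total number of nodes, points and pairs of points is at most $m$.

We define $\psi_m$ by recursion on $m$. Put $\psi_m=\top$ if the $m$th entry is blank, or if one of its structures violates (S$_i$) for some $i<m$.

Otherwise, assign to each $i\leq m$ a pair of points $a_i<b_i$ of the request, so that every pair occurs. Do this in such a way that the nodes $x$ of the request can be given distinct \emph{slots} $i(x)\leq m$, where $x$ has parameters $(a_{i(x)},b_{i(x)})$. Then $\psi_m(\vec x,\vec y)$ is the following assertion.
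\begin{quote}
Suppose that there is an embedding of $C$ which sends each $(a_i,b_i)$ to the parameters of $x_i$, and each node $x$ to $x_{i(x)}$. Then, for some $j$, its restriction to $A$ extends to an embedding of $B_j$ which sends each node $x$ outside $A$ to $y_{i(x)}$.
\end{quote}
The maps in question are determined by $\vec x$ and $\vec y$, so this is a quantifier-free formula in node variables.

Let $\K$ be the class of finite structures satisfying the basic axioms and all the sentences (S$_m$). By the remark on the number of points, a request in the list gives rise to the displayed assertion precisely when all its structures belong to $\K$.

We now choose $e$. For each $m$, write the negation of (S$_m$) as a finite disjunction of existentially quantified conjunctions of basic literals. In each conjunction, replace every literal $\sigma(\vec x)$ by the formula saying that some new variables form a $\sigma$-tag on $\vec x$. As $m$ varies, we obtain an r.e.\ set of quantifier-free formulae over $\Gamma$. Everything so far has been computable in $e$, so this set is $W_{\rho(e)}$ for a total computable function $\rho$. By the recursion theorem we can fix $e$ with
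\[
W_e=W_{\rho(e)},
\]
and we can compute such an $e$ from an index for $\T$. We keep this $e$ from now on. Consider also the finitely many axioms
\begin{itemize}
\item[(E4)] if a basic literal $\sigma$ holds of $\vec x$, then there is a $\sigma$-tag on $\vec x$.
\end{itemize}

\begin{lemma}\label{fixed}
\begin{itemize}
\item[(i)] No formula of $W_e$ is realized in a member of $\K$.
\item[(ii)] A rich structure satisfying the basic axioms and {\rm(E4)} satisfies every {\rm(S$_m$)}.
\end{itemize}
\end{lemma}

\begin{proof}
By (H0), a realization of a formula of $W_e$ yields a violation of some (S$_m$). This gives (i). By (E4), a violation yields a realization, so (ii) follows from Lemma~\ref{load}(ii).
\end{proof}

\begin{lemma}\label{mark}
Let $A\in\K$. Add two new greatest points $a<q$, and finitely many nodes of kind $2$ with parameters $(a,q)$ and bound $q$. Impose on the new nodes either no relations, or just those making them a $\sigma$-tag on a tuple $\vec x$ of $A$, where $\sigma$ is a $\T$-formula or a basic literal true of $\vec x$. Then the result belongs to $\K$, and it contains no other new tag.
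\end{lemma}

\begin{proof}
There are no tokens of level $q$, and hence no new admissible arguments, cells or runs. A tag of level $q$ is a path from $\Fst$ to $\Lst$, so it is the given one. Its length determines $\sigma$, and $G$ determines $\vec x$.
\end{proof}

\subsection{The amalgamation property}

Fix a model $M$ of $\T$. Let $\K(M)$ be the class of members of $\K$ equipped with a labelling in $M$; embeddings are required to preserve labels. This class is closed under substructures and contains the empty structure.

A structure is \emph{over} a finite set $P$ of its points if all the parameters of its nodes lie in $P$. Let AP$(n)$ be the following assertion.
\begin{quote}
If $|P|\leq n$, and $A\subseteq B_1$, $A\subseteq B_2$ are members of $\K(M)$ over $P$ with $B_1\cap B_2=A$, then $B_1$ and $B_2$ are substructures of a single member of $\K(M)$ over $P$.
\end{quote}

Let $P$ have greatest element $q$, and put $P^-=P\setminus\{q\}$. The \emph{lower part} of a structure over $P$ consists of all its points and its nodes of level less than $q$. It is a substructure over $P^-$.

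A \emph{partial structure} over $P$ is a finite layered structure over $P$, with a map from its nodes to $M$, except that $h_1$, $h_2$, $o$ and the pointer operation may be undefined at some admissible arguments of level $q$. We call it \emph{good} if the following conditions hold.
\begin{itemize}
\item[(P1)] The lower part belongs to $\K(M)$. For each $\sigma$-tag of level $q$ on $\vec x$, the statement $\sigma$ holds of $\vec x$ if it is a basic literal, and of the labels of $\vec x$ if it is a $\T$-formula.
\item[(P2)] If $\Reg$, $\Av$ or $\Nx$ holds of $(z,c)$, then $h_2(z,c)$ and the pointers between entries of $c$ are defined whenever they are admissible. All instances of (H1)--(H5) hold in which the term $h_j(z,c)$, if present, is defined.
\item[(P3)] The inputs and outputs of each run of level $q$ are defined and satisfy the corresponding formula $\psi_m$.
\end{itemize}

\begin{lemma}\label{complete}
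Assume {\rm AP$(|P|-1)$}. Then every good partial structure over $P$ extends to a member of $\K(M)$ over $P$, with no change in the relations among the given elements.
\end{lemma}

\begin{proof}
Write $D$ for the lower part. We shall repeatedly replace $D$ by a larger member of $\K(M)$ over $P^-$. This preserves goodness, and the truth of quantifier-free formulae.

A single node of kind $2$ in no relations, with any label, gives a member of $\K(M)$. So, by amalgamation, we may assume that every pair $a<b$ in $P^-$ is the pair of parameters of a node of $D$. Give each undefined pointer any value in $D$ with the correct parameters.

\emph{The operations $h_1$ and $h_2$.} Adjoin the missing values freely, as distinct formal terms with the prescribed kinds, parameters and bounds. We call these nodes \emph{new}. There are finitely many of them, since $(\kappa,\tau)$ increases, and none is a token. Give them arbitrary labels and no $\Gamma$-relations. Define the other relations on them by recursion on terms, as follows.

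For a new node $z=h_1(z_0,c_0)$, let
\begin{align*}
\Reg(z,c)&\iff c=c_0\ \text{ or }\ \bigl(\Reg(z_0,c)\text{ and }c_0\sim_{z_0}c\bigr),\\
\Av(z,c)&\iff\Reg(z,c),\\
\Nx(z,c)&\iff\Reg(z,c)\text{ and }\Start(c).
\end{align*}
For a new node $z=h_2(z_0,c_0)$, let $\Reg(z,c)$ always be false, and let
\begin{align*}
\Av(z,c)&\iff\Nx(z_0,c_0),\ \Av(z_0,c),\ c_0\sim_{z_0}c\ \text{ and }\ \Comp(c_0,c),\\
\Nx(z,c)&\iff\Av(z,c)\text{ and }\Next(c_0,c).
\end{align*}
An instance of (H1)--(H4) whose conclusion concerns a new node holds by these definitions. The other instances of (H1)--(H4), and (H5) at old nodes, hold by (P2).

To verify (H5) at new nodes, we attach to each new node $z$ a sequence $c^1,\dots,c^m$ of cells, with $m\geq0$, such that:
\begin{itemize}
\item $\Av(z,c)$ implies $\Comp(c^i,c)$ for all $i$;
\item $\Nx(z,c)$ implies that $c^1,\dots,c^m,c$ satisfies all the conditions for a certificate, except possibly $\End(c)$.
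\end{itemize}
For $z=h_1(z_0,c_0)$ take the empty sequence. For $z=h_2(z_0,c_0)$ there is nothing to prove unless $\Nx(z_0,c_0)$ holds. In that case $z_0$ is new, for otherwise $h_2(z_0,c_0)$ would already have been defined, by (P2). We then append $c_0$ to the sequence attached to $z_0$.

A failure of (H5) at a new node would therefore give a certificate of level $q$. By Lemma~\ref{coding}(i), which does not involve $o$, some formula of $W_e$ would be realized in $D$. This contradicts Lemma~\ref{fixed}(i).

\emph{The operation $o$.} Runs starting at old nodes are covered by (P3). Consider a run $(z,c^1,\dots,c^m)$ with $z$ new. Then $z$ has kind $1$, and the final node $z'$ is a formal term which determines the run: $z$ is its largest subterm of kind $1$, and the cells are read off from the subsequent applications of $h_2$. The cells are distinct, since their clocks are. Thus the values $y_i=o(z',c^i)$ are still undefined, and can be chosen independently for all $i$ and all such runs. There are finitely many of these runs, and we treat them in turn.

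If $\psi_m=\top$, or if the hypothesis of $\psi_m$ fails for the inputs $\vec x$, put $y_i=x_i$. Otherwise we have a request $(C,A,B_1,\dots,B_r)$ of members of $\K$, and an embedding of $C$ in $D$. The points of $C$ go to parameters of inputs, and so into $P^-$. Identify $C$ with its image. The labels of $D$ satisfy $\alpha_C$, so by \eqref{req} some $B_j$ has a labelling which agrees with that of $D$ on $A$.

Add the remaining points of $P^-$ to $A$ and to $B_j$, and amalgamate a copy of $B_j$ with $D$ over $A$, using AP$(|P|-1)$. For each node $x$ of $B_j$ outside $A$, let $y_{i(x)}$ be the copy of $x$. In the other slots put $y_i=x_i$. These values have the correct parameters and satisfy $\psi_m$.

Finally, give the remaining undefined values of $o$ arbitrary values in $D$ with the correct parameters. No tag of level $q$ has been added. So (H0) and the labelling condition hold by (P1), and the resulting structure belongs to $\K(M)$.
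\end{proof}

\begin{proposition}\label{ap}
{\rm AP$(n)$} holds for every $n$. In particular, $\K(M)$ has the amalgamation and joint embedding properties.
\end{proposition}

\begin{proof}
For $n\leq1$ there are no nodes, and we need only amalgamate linear orders. For the inductive step, let $A,B_1,B_2$ be over $P$, with $q=\max P$. Amalgamate their lower parts over $P^-$, and add a new greatest point $\infty$.

On top of this, put the union of the nodes of level $q$ of $B_1$ and $B_2$, with the operations, relations and labels that they have there. Say that a set of nodes is \emph{on one side} if it is contained in $B_1$ or in $B_2$. For tokens $u,v$ of level $q$ which are not on one side, put $d(u,v)=\infty$. We claim that this partial structure is good.

A set of nodes of $B_1\cup B_2$ is on one side as soon as each pair of its elements is. The nodes of any relation or defined operation at level $q$ are on one side. Also, if $c\sim_zc'$, then each entry of $c$ is on one side with each entry of $c'$, because $\nu(z)<\infty$.

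For a tag $\vec y$ of level $q$ on $\vec x$, any two of the nodes $x_i,y_i$ occur together in an instance of $G$. So the tag and $\vec x$ are on one side, which gives (P1).

The first part of (P2) is clear, as are (H1), (H3) and (H5). In an instance of (H2) or (H4) at level $q$, the pair $(z,c)$ is on one side because $h_j(z,c)$ is defined. The pair $(z,c')$ is on one side because $\Reg$ or $\Av$ holds of it. Since $c\sim_zc'$, the whole instance is on one side, and so it holds.

In the same way, the conditions $\Reg(z,c^i)$ and $c^i\sim_zc^j$ put every run of level $q$ on one side. This gives (P3). Lemma~\ref{complete} now provides the amalgam.

For arbitrary $A\subseteq B_1,B_2$ in $\K(M)$, first amalgamate the orders, add all the resulting points to the three structures, and take $P$ to be the set of these points. Joint embedding is amalgamation over the empty structure.
\end{proof}

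\section{Finite axiomatizations}

\begin{definition}
The theory $\Ts$ has the signature of layered structures, a third sort $V$, and a function $\beta$ from nodes to $V$. Its axioms are the basic axioms, (E1)--(E4), and
\begin{itemize}
\item[(E5)] $\beta$ is surjective, and $\beta(x)=\beta(x')$ if and only if there is a tag on $(x,x')$ for the $\T$-formula $v_1=v_2$.
\end{itemize}
We add a complementary relation symbol for each relation of layered structures, including equality of points and equality of nodes. The axioms can then be written as coherent sequents.
\end{definition}

Thus $\Ts$ is a finite coherent theory. We interpret the sort of $\T$ as $V$, and a relation symbol $R$ of $\T$ by the coherent formula saying that $\vec w=\beta(\vec x)$ for some $\vec x$ which carries an $R$-tag. For a model $N$ of $\Ts$, we write $M(N)$ for the resulting structure on $V$.

\begin{lemma}\label{exist}
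Every countable model $M$ of $\T$ is isomorphic to $M(N)$ for some countable model $N$ of $\Ts$.
\end{lemma}

\begin{proof}
Regard labels as unary predicates. The class $\K(M)$ has countably many isomorphism types, so by Proposition~\ref{ap} it has a Fra\"\i ss\'e limit $N$. Let $V=M$, and let $\beta$ give the labels. The basic axioms are universal, so they hold in $N$. The other axioms follow from the extension property of $N$, once we exhibit suitable members of $\K(M)$.

For (E1) we add points. For (E2) and (E3), observe that a partial structure is good if its lower part lies in $\K(M)$ and its top level consists of tokens in no relations, with $h_1$ and $h_2$ nowhere defined. For (E2), take a single token with the given parameters and bound. For (E3), take two tokens $u,v$ of level $q$ above the substructure generated by $x$, with $[u,v]=x$. In both cases choose $d$ and the unspecified bounds and labels arbitrarily, and apply Lemma~\ref{complete}.

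Lemma~\ref{mark} gives (E4) and the surjectivity of $\beta$. It also shows that $\vec x$ carries a $\phi$-tag whenever the $\T$-formula $\phi$ holds of $\beta(\vec x)$. The converse holds by the definition of a labelling. Hence (E5) holds and $M(N)=M$.
\end{proof}

In the next lemma, substructures are taken with respect to the signature of layered structures.

\begin{lemma}\label{models}
Let $N$ be any model of $\Ts$ in $\Set$, and $M=M(N)$.
\begin{itemize}
\item[(i)] Every finite substructure of $N$ belongs to $\K$.
\item[(ii)] If $(C,A,B_1,\dots,B_r)$ is a request of members of $\K$, and $C\subseteq N$, then some $B_j$ embeds in $N$ over $A$.
\item[(iii)] $M$ is a model of $\T$. A $\T$-formula $\phi$ in a non-empty context holds of $\beta(\vec x)$ if and only if there is a $\phi$-tag on $\vec x$. In particular, $\beta$ labels every finite substructure of $N$.
\item[(iv)] If $A\subseteq N$ is finite, and $B\in\K(M)$ extends $A$ with its labelling, then $B$ embeds in $N$ over $A$, preserving labels.
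\end{itemize}
\end{lemma}

\begin{proof}
(i) This is Lemma~\ref{fixed}(ii).

(ii) Amalgamate the orders of $C$ and of the $B_j$ over that of $A$. By (E1), the result embeds in the order of $N$ over the points of $C$. So, after adding points, we may assume that the request is normal. Let it be the $m$th entry of the list.

Let $x_i$ be the node of $C$ with slot $i$ if there is one, and otherwise any node of $N$ with parameters $(a_i,b_i)$. By (E1)--(E3) there are cells $c^1,\dots,c^m$ of a common level, with increasing clocks, such that $[c^i_2,c^i_3]=x_i$ admissibly. By Lemma~\ref{load}(i) they are the cells of a run. Its inputs satisfy the hypothesis of $\psi_m$, and $N$ satisfies (S$_m$). So its outputs give the required embedding.

(iii) We first prove the following assertion.
\begin{quote}
$(*)$ Suppose that finitely many tags in $N$ assert $\T$-formulae whose conjunction $\T$-provably implies $\bigvee_{j=1}^r\exists\vec w_j\,\theta_j(\vec x,\vec w_j)$, where nodes are regarded as variables. Then, for some $j$ and some nodes $\vec y$, there is a $\theta_j$-tag on $(\vec x,\vec y)$.
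\end{quote}
Let $C=A$ be generated by $\vec x$, the tags and the tuples that they are on. Obtain $B_j$ from $A$ by two applications of Lemma~\ref{mark}: first add nodes for $\vec w_j$, and then a $\theta_j$-tag. This is a request, and (ii) gives $(*)$.

By $(*)$, tags respect renaming of variables, change of context and substitution of nodes with the same image under $\beta$. Together with (E5), this proves the equivalence in (iii) for atomic formulae. The inductive steps for $\top$, $\bot$, $\wedge$, $\vee$ and $\exists$ are all instances of $(*)$. A final application of $(*)$ shows that $M$ satisfies each axiom of $\T$. An axiom in the empty context can be given a dummy variable, since $M$ is inhabited.

(iv) Choose a finite $A_1\subseteq N$ which contains $A$, at least one node, and, for each node $x$ of $B$, a node $x^*$ with the same label. Amalgamate $B$ with $A_1$ over $A$ in $\K(M)$. By Lemma~\ref{mark}, add to the amalgam a tag for $v_1=v_2$ on each pair $(x,x^*)$, with arbitrary labels on the added nodes. This gives $B'\in\K(M)$ containing $A_1$ and $B$.

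The formula $\chi=\exists(B'\setminus A_1)\,\alpha_{B'}$ holds of the labels of the nodes of $A_1$. By (iii), $N$ contains a $\chi$-tag on these nodes. Let $C\subseteq N$ be generated by $A_1$ and this tag. Then $(C,A_1,B')$ is a request, so $B'$ embeds in $N$ over $A_1$ by (ii). By (E5), the equality tags force this embedding to preserve the labels of $B$.
\end{proof}

Let $\vec x$ be a context of point and node variables. By Lemma~\ref{finite} there are, up to isomorphism, finitely many structures $A\in\K$ equipped with a generating tuple of the same sorts as $\vec x$. For each of them, let $\delta_A(\vec x)$ be a coherent formula saying that $\vec x$ generates a copy of $A$, with the generators corresponding. Let $t_A(\vec x)$ be a list of terms naming the nodes of this copy.

\begin{proposition}\label{qe}
The following are provable in $\Ts$.
\begin{itemize}
\item[(i)] The formulae $\delta_A(\vec x)$ are pairwise disjoint, and their disjunction is $\top$.
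\item[(ii)] $\exists\vec x\,\bigl(\delta_A(\vec x)\wedge\beta(t_A(\vec x))=\vec w\bigr)$ is equivalent to $\alpha_A(\vec w)$.
\item[(iii)] Given $\delta_A(\vec x)$, each coherent formula $\theta(\vec x,\vec w)$ of $\Ts$, with $\vec w$ of sort $V$, is equivalent to $\phi(\beta(t_A(\vec x)),\vec w)$ for some $\T$-formula $\phi$.
\end{itemize}
\end{proposition}

\begin{proof}
By completeness of coherent logic, it suffices to argue in models in $\Set$. Part (i) follows from Lemma~\ref{models}(i). Part (ii) follows from Lemma~\ref{models}(iii) and (iv), the latter applied over the empty structure.

We prove (iii) by induction on $\theta$. Atomic formulae, connectives and quantifiers over $V$ are immediate. Let $\theta=\exists y\,\theta'$, where $y$ is a point or node variable. Let $B$ range over the structures in $\K$ generated by a tuple for $(\vec x,y)$ in which the part for $\vec x$ generates $A$. Let $\phi_B$ correspond to $\theta'$ and $B$. We take
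\[
\phi=\bigvee_B\exists(B\setminus A)\,(\alpha_B\wedge\phi_B).
\]
Then $\theta$ implies $\phi$ by Lemma~\ref{models}(iii), and $\phi$ implies $\theta$ by Lemma~\ref{models}(iv).
\end{proof}

\begin{theorem}\label{main}
Let $\T$ be an r.e.\ coherent theory over a computable one-sorted relational signature, whose sort is provably inhabited. From an index for $\T$ one can compute a finite coherent theory $\Ts$, and an interpretation of $\T$ in $\Ts$, such that:
\begin{itemize}
\item[(i)] the induced geometric morphism $f:\Set[\Ts]\to\Set[\T]$ is connected and atomic;
\item[(ii)] every countable model of $\T$ is isomorphic to $M(N)$ for a countable model $N$ of $\Ts$, and for countable models $N,N'$ every isomorphism $M(N)\to M(N')$ extends to an isomorphism $N\to N'$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{models}(iii) and completeness, $\Ts$ proves the translations of the axioms of $\T$, so we do have an interpretation. Part (ii) follows from Lemma~\ref{exist} and a back-and-forth argument using Lemma~\ref{models}(iv).

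For (i), we first check that $f$ is a surjection. Suppose that a family of $\T$-formulae covers a $\T$-formula $\phi$ after applying $f^*$. Coherent formulae define compact objects, so a finite subfamily already does so. By Lemma~\ref{exist} this subfamily covers $\phi$ in every countable model of $\T$, and hence provably in $\T$. So $f^*$ reflects covers in the syntactic site, and $f$ is a surjection.

Now consider the objects
\[
P=\{\vec x\,.\,\delta_A(\vec x)\wedge\phi(\beta(t_A(\vec x)))\}\ \text{ of }\Set[\Ts],\qquad U=\{\vec w\,.\,\alpha_A\wedge\phi\}\ \text{ of }\Set[\T],
\]
where $\phi$ is a $\T$-formula. Since $\beta$ is epic, Proposition~\ref{qe}(i) and (iii) show that the objects $P$ form a separating set. By Proposition~\ref{qe}(ii), the terms $\beta(t_A)$ define an epimorphism $\pi:P\to f^*U$. The empty context with $\phi=\top$ gives the identity of $1$.

If $Y$ is defined by a $\T$-formula, then every subobject of $P\times f^*Y$ is a union of subobjects defined by coherent formulae. By Proposition~\ref{qe}(iii), it is therefore the pullback of a subobject of $U\times Y$. So Lemma~\ref{criterion} applies.
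\end{proof}

\begin{corollary}\label{higman}
Let $\T$ be a coherent theory over a finite signature. Then $\T$ is recursively axiomatizable if and only if it has an interpretation in a finite coherent theory which induces a connected atomic morphism of classifying toposes.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{main}. Conversely, given such an interpretation, a coherent sequent is provable in $\T$ if and only if its translation is provable in the finite theory, because the inverse image functor is conservative. So the theorems of $\T$ form an r.e.\ set, and $\T$ has a recursive set of axioms by Craig's trick.
\end{proof}

\section{Syntactic properties of finitely axiomatized theories}

A classical first-order theory can be regarded as a coherent theory through its Morleyization, which has a relation symbol for each formula (Lemma D1.5.13 \cite{El}). This preserves recursive enumerability. Below, first-order theories are one-sorted, their signatures are computable and their models are non-empty. The three sorts of $\Ts$ can be merged into one by means of unary predicates.

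\begin{theorem}\label{classical}
Every r.e.\ first-order theory $T$ is interpreted, on a definable set $V$, in a finitely axiomatized first-order theory $T^\sharp$, computable from an index for $T$, such that:
\begin{itemize}
\item[(i)] every formula of $T^\sharp$ whose free variables range over $V$ is equivalent to a formula of $T$, and $T^\sharp$ is conservative over $T$; in particular, $T^\sharp$ is complete if and only if $T$ is;
\item[(ii)] restriction to $V$ is a bijection between the isomorphism classes of countable models of $T^\sharp$ and those of $T$;
\item[(iii)] for every countable model $N$ of $T^\sharp$, the restriction map $\mathrm{Aut}(N)\to\mathrm{Aut}(M(N))$ is surjective.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} to the Morleyization $\T$ of $T$, and read $\Ts$ classically. Every $\T$-formula has a complement. So the induction in Proposition~\ref{qe}(iii) also passes through negation, and it applies to all first-order formulae. Taking $\vec x$ empty gives the first assertion of (i). The remaining assertions follow from Theorem~\ref{main}(ii).
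\end{proof}

In particular $T^\sharp$ has the same number of countable models as $T$. So an r.e.\ counterexample to Vaught's conjecture would yield a finitely axiomatized one. In what follows, countably categorical theories are understood to be complete and to have infinite models.

\begin{corollary}\label{boone}
A countably categorical theory over a finite signature is decidable if and only if it is interpretable in a finitely axiomatizable countably categorical theory.
\end{corollary}

\begin{proof}
If $T$ is decidable, then $T^\sharp$ is countably categorical by Theorem~\ref{classical}. Conversely, a complete finitely axiomatized theory is decidable, and hence so is any complete theory over a finite signature which is interpretable in it.
\end{proof}

For the last two results we use a standard family of examples. Let $D$ be a computable set of pairs $(n,s)$ of natural numbers with $n\geq1$, and put $D_n=\{s\mid(n,s)\in D\}$. Take an $n$-ary relation symbol $R_{n,s}$ for each pair $(n,s)$. Let $T_D$ say that these relations hold only of tuples of distinct elements, that $R_{n,s}$ is empty for $(n,s)\notin D$, and that all the one-point extension axioms hold for every finite set of the remaining symbols.

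The theory $T_D$ is complete, eliminates quantifiers, and is r.e.\ uniformly in $D$. It has at least $|D_n|$ types of $n$-tuples, and it is countably categorical if and only if every $D_n$ is finite.

\begin{corollary}
There is a finitely axiomatizable countably categorical theory for which the number of $n$-types is not bounded by any computable function of $n$.
\end{corollary}

\begin{proof}
Let $(n,s)\in D$ if the $n$th Turing machine halts after exactly $t$ steps for some $t$ with $t\leq s\leq2t$. Then $D$ is computable and each $D_n$ is finite. If the $n$th machine halts, then $|D_n|$ exceeds its running time. The theory $T_D^\sharp$ has at least as many $n$-types as $T_D$, so a computable bound would decide the halting problem.
\end{proof}

A decidable countably categorical theory for which the number of $n$-types is not computable was given by Schmerl \cite{Sch}. Likewise, the analogue for decidable theories of part (i) of the next result is due to Lempp and Slaman \cite{LS}.

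\begin{corollary}\label{pi3}
\begin{itemize}
\item[(i)] The set of first-order sentences which axiomatize a countably categorical theory is $\Pi^0_3$-complete.
\item[(ii)] The set of finite coherent theories classified by a locally connected (resp.\ connected and locally connected, atomic) topos is $\Pi^0_3$-hard.
\end{itemize}
\end{corollary}

\begin{proof}
Every $\Pi^0_3$ predicate of $a$ can be written as `all the sets $D^a_n$ are finite', with $D^a$ computable uniformly in $a$.

(i) Hardness follows by considering $T_{D^a}^\sharp$. For the upper bound, note that being consistent, complete and without finite models is a $\Pi^0_2$ condition. By the Ryll-Nardzewski theorem, such a theory is countably categorical if and only if for every $n$ there is $m$ such that no $m$ formulae in $n$ variables are provably pairwise inequivalent. This condition is $\Pi^0_3$.

(ii) Let $\T$ be the Morleyization of $T_{D^a}$. If $T_{D^a}$ is countably categorical, then $\Set[\T]$ is connected and atomic \cite{BS}, and hence locally connected.

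Conversely, suppose that $\Set[\T]$ is locally connected. By the criterion for coherent theories in section 3.1 of \cite{OC}, the formula $\top$ in each context is a finite disjoint disjunction of indecomposable geometric formulae. These are complemented in a compact object, so they are equivalent to coherent formulae. Since every coherent formula has a complement, each of them isolates a complete type. So $T_{D^a}$ is countably categorical.

By Theorem~\ref{main} and Proposition~\ref{transfer}, each of the three properties therefore holds for $\Set[\Ts]$ if and only if all the sets $D^a_n$ are finite.
\end{proof}

\begin{remark}
Corollary~\ref{pi3} shows that the alternation of quantifiers in the criteria of \cite{OC} is unavoidable. Even for finite theories, no arithmetical criterion for local connectedness or atomicity can be simpler than $\forall\exists\forall$.
\end{remark}

\begin{remark}
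Theorem~\ref{classical}(iii) transfers pathologies of automorphism groups to finitely axiomatizable theories. For example, the countably categorical structure of Cherlin and Hrushovski (see \cite{EH}) has a decidable theory, and its automorphism group has a non-open subgroup of index $2$. A continuous surjective homomorphism of Polish groups is open, so the preimage of this subgroup is not open either. Hence the small index property fails for the countable model of some finitely axiomatizable countably categorical theory.

On the other hand, the theories $T^\sharp$ always define a dense linear order. Our results therefore leave open whether every finitely axiomatizable countably categorical theory has the strict order property \cite{Mac,Lip}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M. H. Albert and S. N. Burris, Finite axiomatizations for existentially closed posets and semilattices, \emph{Order} 3 (1986).

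\bibitem{BS} A. Blass and A. \v{S}\v{c}edrov, Boolean classifying topoi, \emph{J. Pure Appl. Algebra} 28 (1983).

\bibitem{BH} W. W. Boone and G. Higman, An algebraic characterization of groups with soluble word problem, \emph{J. Austral. Math. Soc.} 18 (1974).

\bibitem{OC} O. Caramello, One topos, many sites, arXiv preprint (2009).

\bibitem{OCF} O. Caramello, Fra\"\i ss\'e's construction from a topos-theoretic perspective, \emph{Logica Universalis} 8 (2014).

\bibitem{CHL} G. Cherlin, L. Harrington and A. H. Lachlan, $\aleph_0$-categorical, $\aleph_0$-stable structures, \emph{Ann. Pure Appl. Logic} 28 (1985).

\bibitem{CV} W. Craig and R. L. Vaught, Finite axiomatizability using additional predicates, \emph{J. Symbolic Logic} 23 (1958).

\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen, Fixed-point tile sets and their applications, \emph{J. Comput. System Sci.} 78 (2012).

\bibitem{EH} D. M. Evans and P. R. Hewitt, Counterexamples to a conjecture on relative categoricity, \emph{Ann. Pure Appl. Logic} 46 (1990).

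\bibitem{Fag} R. Fagin, Generalized first-order spectra and polynomial-time recognizable sets, in \emph{Complexity of Computation}, SIAM--AMS Proceedings 7 (1974).

\bibitem{GJK} P. Gillibert, J. Jonu\v{s}as, M. Kompatscher, A. Mottet and M. Pinsker, Hrushovski's encoding and $\omega$-categorical CSP monsters, in \emph{Proceedings of ICALP} (2020).

\bibitem{Hanf} W. Hanf, Model-theoretic methods in the study of elementary logic, in \emph{The Theory of Models}, North-Holland (1965).

\bibitem{Hig} G. Higman, Subgroups of finitely presented groups, \emph{Proc. Roy. Soc. London Ser. A} 262 (1961).

\bibitem{Hod} W. Hodges, \emph{Model Theory}, Cambridge University Press (1993).

\bibitem{El} P. T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, vols.\ 1 and 2, Oxford University Press (2002).

\bibitem{Kl} S. C. Kleene, Finite axiomatizability of theories in the predicate calculus using additional predicate symbols, \emph{Mem. Amer. Math. Soc.} 10 (1952).

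\bibitem{LS} S. Lempp and T. A. Slaman, The complexity of the index sets of $\aleph_0$-categorical theories and of Ehrenfeucht theories, in \emph{Advances in Logic}, Contemp. Math. 425 (2007).

\bibitem{Lip} D. Lippel, Finitely axiomatizable $\omega$-categorical theories and the Mazoyer hypothesis, \emph{J. Symbolic Logic} 70 (2005).

\bibitem{Mac} D. Macpherson, Finite axiomatizability and theories with trivial algebraic closure, \emph{Notre Dame J. Formal Logic} 32 (1991).

\bibitem{Per} M. G. Peretyat'kin, \emph{Finitely Axiomatizable Theories}, Consultants Bureau (1997).

\bibitem{Sch} J. H. Schmerl, A decidable $\aleph_0$-categorical theory with a non-recursive Ryll-Nardzewski function, \emph{Fund. Math.} 98 (1978).

\end{thebibliography}

\end{document}
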